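\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\baselineskip=15.5pt
\title[Immersions into a fixed manifold]{On immersions into a fixed compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R42, 57R20, 55S10.}
\keywords{Immersions, universal manifolds, Stiefel-Whitney classes, Steenrod squares}

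\begin{abstract}
Let $i_n$ be the least integer $c$ such that some closed connected manifold of dimension $n+c$
receives an immersion of every closed smooth $n$-manifold. We show that $i_n$ is unbounded, and in fact
that $i_n>\sqrt n/6$ for all large $n$. The manifolds which fail to immerse are simply connected, and they
still fail to do so when the target is multiplied by a Euclidean space of dimension proportional to $n$.
The obstruction is a vanishing theorem for the top Steenrod squares of cohomology classes annihilated by
generic members of several pencils.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $n\ge 2$ and let $\alpha(n)$ be the number of ones in the binary expansion of $n$. By a theorem of
R.~L. Cohen \cite{cohen}, every closed smooth $n$-manifold immerses in the sphere of dimension
$2n-\alpha(n)$, and no smaller sphere has this property. One may try to save dimensions by using some other
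compact target. For embeddings this problem was posed by Ding, Wang and Yao \cite{dwy}, who asked for the least
$e_n$ such that one closed connected $(n+e_n)$-manifold contains all closed connected $n$-manifolds.
One has $e_2=1$, and $e_3=2$ by the work of Kawauchi \cite{kawauchi} and Shiomi \cite{shiomi}. It is shown in
\cite{dwy} that $e_n\ge 2$ when $n$ is composite and not a power of $2$.

This paper concerns the same problem for immersions. All manifolds will be smooth. Let $i_n$ be the least
$c$ for which there is a closed connected $(n+c)$-manifold into which every closed $n$-manifold immerses.
Then $1\le i_n\le n-\alpha(n)$ and $i_n\le e_n$. The basic question is whether $i_n$ is bounded. We have
not seen it stated in this form, but its analogue in codimension zero is due to Freedman, Kasprowski, Kreck and
Teichner \cite{fkkt}. They write $M\le M'$ when the punctured manifold $M_*=M\setminus\{\mathrm{pt}\}$ immerses in
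a closed manifold $M'$ of the same dimension. They show that this order has a maximum in dimensions $2$ and $3$
and among orientable $4$-manifolds, and they ask about a maximum among all $4$-manifolds.

We know of no earlier result which excludes $i_n=1$ for any $n$. The obstructions to embeddings just mentioned do not
apply to immersions; for example $i_3=1$. By Hirsch's theorem \cite{hirsch}, all stably parallelizable
$n$-manifolds immerse in $\mathbb S^{n+1}$. Also, any finitely many connected $n$-manifolds $M_j$ embed in the
connected sum of the $M_j\times\mathbb S^1$. So a single $(n+1)$-manifold receives a representative of each
unoriented cobordism class, and of each possible set of relations among Stiefel-Whitney classes. Nevertheless we
shall prove that $i_n$ is unbounded.

\begin{theorem}\label{main}
Let $n$ be sufficiently large. For every compact manifold $W$ of dimension at most $n+\sqrt n/6$ there is a closed
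simply connected $n$-manifold which does not immerse in $W$. In particular $i_n>\sqrt n/6$.
\end{theorem}

For a continuous map $\phi:U\to W$ between manifolds, let $\nu_\phi$ denote the virtual bundle $\phi^*TW-TU$. If
$\phi$ is an immersion, then $w_j(\nu_\phi)=0$ whenever $j$ exceeds the codimension. Theorem \ref{main} follows from a
more precise result, which shows that this condition fails by a wide margin.

\begin{theorem}\label{sw}
Let $\sigma,\mu>0$ satisfy $8\sigma^2+\mu<1/4$, and let $n$ be sufficiently large in terms of $\sigma$ and $\mu$. For
every compact manifold $W$ of dimension at most $n+\sigma\sqrt n$ there is a closed simply connected $n$-manifold $M$
such that each continuous map $\phi:M_*\to W$ has $w_j(\nu_\phi)\ne0$ for some $j>\mu n$.
\end{theorem}

\begin{corollary}\label{cor}
(i) With $W$ and $M$ as in Theorem \ref{sw}, $M$ does not immerse in $W\times\mathbb R^l$ if
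$\dim W+l\le(1+\mu)n$.\\
(ii) For large $n$, the closed simply connected $n$-manifolds have no upper bound in the order of \cite{fkkt}.
\end{corollary}

These results settle the question of boundedness. They do not determine the rate of growth of $i_n$; see Remark
\ref{final}.

The proof has two parts. In \S\ref{pencils} we consider $r$ pencils $a_i+\lambda_ib_i$ of cohomology classes on a finite
complex, with $\lambda_i\in\overline{\mathbb F}_2$. We show that for generic $\lambda_i$, the top $r$ Steenrod squares
of a class annihilated by all the $a_i+\lambda_ib_i$, in a suitable derived sense, are killed by $b_1\cdots b_r$. This uses
Steenrod's construction for complexes of sheaves. In \S\ref{construction} we find characteristic classes $a_i,b_i$ of
degree $O(r)$ and, for any prescribed $\lambda_i\notin\F$, a manifold of dimension $O(r^2)$ on which this conclusion
fails. Here we use Mahowald's description of the Eilenberg-Mac\,Lane spectrum as a Thom spectrum \cite{mahowald}, and surgery.
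In \S\ref{nonimmersion} we show, with the help of a theorem of Serre \cite{serre}, that an immersion of codimension at most
$r-5$ would carry the failure over to the target.

\section{Steenrod squares and pencils of cohomology classes}\label{pencils}

Let $k$ be an algebraic closure of $\F$. Homology and cohomology have coefficients in $\F$ unless $k$ is indicated. For a
finite complex $X$, let $D(X)$ be the bounded derived category of sheaves of $k$-vector spaces on $X$, with shift
$\Sigma$. We refer to \cite{ks} for sheaf theory. Tensor products are over $k$, and so are exact. One has
$H^d(X;k)=\Hom_{D(X)}(k,\Sigma^dk)$. The graded groups of morphisms in $D(X)$ are modules over $H^*(X;k)$, and both
composition and tensor product of morphisms are bilinear over this ring.

\subsection{Koszul annihilators}
For $f\in H^d(X;k)$ choose a distinguished triangle
\[K(f)\stackrel{\pi}{\longrightarrow}k\stackrel{f}{\longrightarrow}\Sigma^dk\longrightarrow\Sigma K(f).\]
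The pair $(K(f),\pi)$ is unique up to isomorphism. Tensor products of such complexes are the usual Koszul objects, up to shift.

\begin{definition}
Let $f_1,\ldots,f_r\in H^*(X;k)$ be homogeneous. Their {\em Koszul annihilator} $\cA(f_1,\ldots,f_r)$ is the image of the
homomorphism
\[H^*\bigl(X;K(f_1)\otimes\cdots\otimes K(f_r)\bigr)\longrightarrow H^*(X;k)\]
induced by $\pi\otimes\cdots\otimes\pi$. It is a homogeneous ideal.
\end{definition}

\begin{example}\label{product}
A class $x$ lifts to $K(f)$ if and only if $fx=0$. So $\cA(f)$ is the ordinary annihilator of $f$. If $f_ix_i=0$ for
$1\le i\le r$, then the tensor product of lifts of the $x_i$ shows that $x_1\cdots x_r\in\cA(f_1,\ldots,f_r)$.
\end{example}

\begin{lemma}\label{gysin}
Let $\iota:S\to W$ be a continuous map of closed manifolds and let $f_1,\ldots,f_r\in H^*(W;k)$ be homogeneous. The Gysin
homomorphism $\iota_!$ maps $\cA(\iota^*f_1,\ldots,\iota^*f_r)$ into $\cA(f_1,\ldots,f_r)$.
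\end{lemma}
\begin{proof}
Put $e=\dim W-\dim S$. All manifolds are $k$-oriented, so by Verdier duality $\iota_!$ is induced by a morphism
$R\iota_*k\to\Sigma^ek$ in $D(W)$. For $K\in D(W)$ the projection formula gives a homomorphism
\[H^*(S;\iota^*K)=H^*(W;K\otimes R\iota_*k)\longrightarrow H^{*+e}(W;K),\]
natural in $K$. Apply naturality to $\bigotimes K(f_i)\to k$, and note that $\iota^*K(f_i)$ is a choice of $K(\iota^*f_i)$.
\end{proof}

\subsection{The total square}
Extend the Steenrod squares to $H^*(X;k)$ by the rule $\Sq^i(\lambda y)=\lambda^2\Sq^i(y)$, $\lambda\in k$. Let $\tau$ be a
variable of degree $1$, and put
\[\St(y)=\sum_{0\le i\le j}\Sq^i(y)\,\tau^{j-i}\in H^*(X;k)[\tau],\qquad y\in H^j(X;k).\]
Then $\St$ is a ring homomorphism and the constant term of $\St(y)$ is $y^2$.

We shall use the description of $\St$ in terms of sheaves. It goes back to Steenrod and Epstein \cite{epstein}; see also
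\cite[\S2]{lonergan}, where it is written out in derived categories for odd primes. Let $C_2$ be the group of order $2$ and
let $D_{C_2}(X)$ be the bounded derived category of sheaves of $kC_2$-modules. The functor $K\mapsto K\otimes K$, with
$C_2$ interchanging the factors, preserves quasi-isomorphisms. So it defines a (non-additive) functor
$\cP:D(X)\to D_{C_2}(X)$, which commutes with tensor products and takes $\Sigma^jk$ to $\Sigma^{2j}k$. The graded
endomorphism ring of $k$ in $D_{C_2}(X)$ is $H^*(X\times BC_2;k)=H^*(X;k)[\tau]$, and $\cP(y)=\St(y)$ for every
$y:k\to\Sigma^jk$.

The class $\tau$ is the connecting morphism of $0\to k\to kC_2\to k\to0$. Hence for $L\in D_{C_2}(X)$ there is an exact sequence
\begin{equation}\label{tau}
\Hom_{D_{C_2}(X)}(L,\Sigma^{d-1}k)\stackrel{\tau}{\to}\Hom_{D_{C_2}(X)}(L,\Sigma^dk)\to\Hom_{D(X)}(L,\Sigma^dk),
\end{equation}
in which the second map forgets the action.

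\subsection{A vanishing theorem}
The following theorem is our obstruction.

\begin{theorem}\label{vanishing}
Let $X$ be a finite complex and let $a_i,b_i\in H^d(X;k)$ for $1\le i\le r$. There exist
$\lambda_1,\ldots,\lambda_r\in k\setminus\F$ such that $b_1\cdots b_r\,\St(y)$ is divisible by $\tau^r$ for every homogeneous
$y\in\cA(a_1+\lambda_1b_1,\ldots,a_r+\lambda_rb_r)$.
\end{theorem}
\begin{proof}
We first put the Koszul objects in a family. Represent $a_i$ and $b_i$ by chain maps $P_i\to\Sigma^dk$, where $P_i\to k$ is a
quasi-isomorphism of bounded complexes of sheaves. Let $T_i$ be an indeterminate of degree $0$, let $K_i$ be the mapping fibre of
\[a_i+T_ib_i:P_i\otimes k[T_i]\longrightarrow\Sigma^dk[T_i],\]
and put $K=K_1\otimes\cdots\otimes K_r$. Write $A=k[T_1,\ldots,T_r]$. Each term of $K$ is the tensor product of a sheaf with
$A$. Also $K$ has a finite filtration whose quotients are quasi-isomorphic to shifts of the constant sheaf $A$. As $X$ is a
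finite complex, $H^*(X;K)$ is a finitely generated $A$-module.

This module has finitely many associated primes, and each of them contains $T_1-\lambda$ for at most one $\lambda\in k$. So
we can choose $\lambda_1\notin\F$ such that $T_1-\lambda_1$ acts injectively on $H^*(X;K)$. It also acts injectively on $K$.
The long exact sequence shows that $H^*(X;K)\to H^*(X;K/(T_1-\lambda_1))$ is onto. Repeating this for $T_2,\ldots,T_r$, we
find $\lambda_1,\ldots,\lambda_r\notin\F$ such that
\[H^*(X;K)\longrightarrow H^*\bigl(X;K/(T_1-\lambda_1,\ldots,T_r-\lambda_r)\bigr)\]
is onto. The last coefficient complex is $\bigotimes K(f_i)$, where $f_i=a_i+\lambda_ib_i$.

Let $p_i,p_i':K_i\to k$ be obtained by composing the projection $K_i\to k[T_i]$ with the $k$-linear maps
$g\mapsto g(\lambda_i)$ and $g\mapsto g'(\lambda_i)$ respectively. We have just shown that each
$y\in\cA(f_1,\ldots,f_r)$ of degree $j$ has the form $(p_1\otimes\cdots\otimes p_r)\circ\tilde y$ for some
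$\tilde y:k\to\Sigma^jK$.

The composite of $K_i\to k[T_i]$ with $a_i+T_ib_i$ is zero in $D(X)$. Taking its value and its derivative at $\lambda_i$ gives
$f_ip_i=0$ and $f_ip_i'+b_ip_i=0$. Therefore, in $D(X)$,
\[b_i(p_i\otimes p_i)=(f_ip_i')\otimes p_i=p_i'\otimes(f_ip_i)=0.\]
Thus $b_i\cP(p_i):\cP(K_i)\to\Sigma^dk$ becomes zero when the action is forgotten. By \eqref{tau}, $b_i\cP(p_i)=\tau q_i$ for
some morphism $q_i$ in $D_{C_2}(X)$. It follows that
\[b_1\cdots b_r\,\St(y)=\Bigl(\bigotimes_i b_i\cP(p_i)\Bigr)\circ\cP(\tilde y)
=\tau^r\,(q_1\otimes\cdots\otimes q_r)\circ\cP(\tilde y).\qedhere\]
\end{proof}

\subsection{Exceptional members of a pencil}
When $r=1$, the conclusion of Theorem \ref{vanishing} is that $(a+\lambda b)y=0$ implies $by^2=0$. The next lemma shows that
no $\lambda\notin\F$ has this property for all finite complexes.

\begin{lemma}\label{block}
Let $\lambda\in k\setminus\F$. There are a finite complex $Q$ of dimension $3$ and classes $u,v\in H^1(Q)$,
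$x\in H^1(Q;k)$ such that $(u+\lambda v)x=0$ and $vx^2\ne0$.
\end{lemma}
\begin{proof}
Let $F=\F(\lambda)$, a field with $2^e$ elements. For $i\in\mathbb Z/e$ put $\lambda_i=\lambda^{2^i}$, and let
$x_i\in H^1(BF;k)=\Hom(F,k)$ be the additive map $z\mapsto z^{2^i}$. The $x_i$ form a basis. Let $V=(\mathbb Z/2)^2$ and let
$u,v$ be a basis of $H^1(BV)$. Then $H^*(B(V\times F);k)=k[u,v,x_0,\ldots,x_{e-1}]$.

Let $\beta$ be the {\em $k$-linear} extension of the Bockstein. Write $x_0=\sum c_a\varepsilon_a$, where the $\varepsilon_a$
form a basis of $H^1(BF)$. Then $x_i=\sum c_a^{2^i}\varepsilon_a$, and so $\beta x_i=x_{i-1}^2$.

The class $(u+\lambda v)x_0$ belongs to $H^2(B(V\times F);F)$, and defines a central extension
$0\to F\to G\to V\times F\to0$. Consider its Hochschild-Serre spectral sequence with coefficients in $k$. Let
$\theta_i\in E_2^{0,1}$ be the copy of $x_i$ on the central subgroup. Then
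\[d_2\theta_i=g_i:=(u+\lambda_iv)x_i.\]
The elements $d_2(\theta_i\theta_j)=g_i\theta_j+g_j\theta_i$, $0\le i<j<e$, are linearly independent. So $E_3^{0,2}$ is spanned by
the squares, that is, by the $\beta\theta_i$. These transgress to
\[\beta g_i=(u^2+\lambda_iv^2)x_i+(u+\lambda_iv)x_{i-1}^2.\]
Hence the kernel of $H^3(B(V\times F);k)\to H^3(BG;k)$ is spanned by the elements $ug_i$, $vg_i$, $x_jg_i$ and $\beta g_i$.

Define a linear form $\Lambda$ on cubic polynomials by
\begin{align*}
\Lambda(u^av^{2-a}x_i)&=\lambda_i^a &&(a=0,1,2),\\
\Lambda(u^av^{1-a}x_i^2)&=\lambda_i^a(\lambda_i+\lambda_{i+1})&&(a=0,1),
\end{align*}
and by letting it vanish on the other monomials. It visibly kills $ug_i$, $vg_i$ and $x_jg_i$. Since $\lambda_{i-1}^2=\lambda_i$, we also have
\[\Lambda(\beta g_i)=\lambda_i^2+\lambda_i+(\lambda_{i-1}+\lambda_i)^2=0.\]
But $\Lambda(vx_0^2)=\lambda+\lambda^2\ne0$. So $vx_0^2\ne0$ in $H^3(BG;k)$. Take $x=x_0$, and take for $Q$ the $3$-skeleton of a
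model of $BG$ with finite skeleta.
\end{proof}

\section{Manifolds with prescribed characteristic classes}\label{construction}

The classes $u,v$ of Lemma \ref{block} need not extend to the target of an immersion. We shall therefore arrange that suitable
multiples of them are characteristic classes.

Write $L(u)$ for the real line bundle with $w_1=u$. For $p\in H^*(BO)$ and a virtual bundle $\xi$, write $p(\xi)$ for the corresponding
characteristic class, and put $p(M)=p(TM)$. Let $s_j\in H^j(BO)$ be the $j$-th power sum. Thus $s_j$ is additive and
$s_j(L(u))=u^j$. Let $\cR$ be the subalgebra of $H^*(BO)$ generated by all squares and by the $s_{8j+1}$, $j\ge1$.

\medskip\noindent
{\bf Notation:} We fix integers $N\ge9$ and $1\le r<2^{N-1}$, and put
\[B=(\mathbb RP^\infty)^N,\qquad D_N=8\left(2^N+\binom{2N+2}{3}\right).\]

\subsection{A rigid sum of line bundles}

\begin{lemma}\label{conductor}
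There are a vector bundle $\zeta$ over $B$ and a non-zero homogeneous $\delta\in H^*(B)$, of degree at most $\binom{2N+2}3$, such that
every multiple of $\delta$ is a polynomial in the Stiefel-Whitney classes of $\zeta$.
\end{lemma}
\begin{proof}
Write $H^*(B)=\F[z_0,\ldots,z_{N-1}]$. Let $\Gamma$ be the cycle with vertices $0,1,\ldots,N-1$, together with the two edges
$\{0,3\}$ and $\{0,5\}$. It has no triangles. It also has no non-trivial automorphism. Indeed $0$ is the only vertex of degree $4$,
and the reflection $i\mapsto N-i$ of the remaining path does not preserve $\{3,5\}$.

Let $\ell_1,\ldots,\ell_{2N+2}$ be the linear forms $z_i$, together with the forms $z_i+z_j$ for the edges $\{i,j\}$ of $\Gamma$. Put
$\zeta=\bigoplus L(\ell_a)$. Call a set $\{a,b,c\}$ of three indices {\em special} if $\ell_a+\ell_b+\ell_c=0$. As $\Gamma$ has no
triangles, a special set consists of an edge and its two ends. Each edge lies in one special set, and each vertex in at least two.
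So a permutation of the indices which preserves the family of special sets comes from an automorphism of $\Gamma$, and is the identity.

Let $\Delta\in\F[X_1,\ldots,X_{2N+2}]$ be the product of the forms $X_a+X_b+X_c$ over all three-element sets which are not special.
Put $\delta=\Delta(\ell_1,\ldots,\ell_{2N+2})\ne0$. A permutation $\pi\ne1$ carries some non-special set to a special one, and so
$\Delta(\ell_{\pi(1)},\ldots,\ell_{\pi(2N+2)})=0$. Given $g\in H^*(B)$, choose a polynomial $\tilde g$ with
$\tilde g(\ell_1,\ldots,\ell_{2N+2})=g$. The symmetric polynomial $\sum_\pi\pi(\Delta\tilde g)$ takes the value $\delta g$ at
$(\ell_1,\ldots,\ell_{2N+2})$. Since the $w_i(\zeta)$ are the elementary symmetric functions of the $\ell_a$, the lemma follows.
\end{proof}

\subsection{The classes $a_i$ and $b_i$}
It is essential that the classes in the next proposition are chosen before $Q$.

\begin{proposition}\label{classes}
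There are an integer $d\le D_N-7$, a non-zero $h\in H^{d-1}(B)$, and classes $a_1,b_1,\ldots,a_r,b_r\in\cR$ of degree $d$ with the
following property. Let $Q$ be a finite complex and let $u_i,v_i\in H^1(Q)$, $1\le i\le r$, satisfy $u_i^4=v_i^4=0$. Then there is an
orientable virtual bundle $\xi$ over $Q\times B$ with
\[a_i(\xi)=hu_i,\qquad b_i(\xi)=hv_i,\qquad 1\le i\le r.\]
\end{proposition}
\begin{proof}
Fix distinct non-zero $y_1,\ldots,y_{2r}\in H^1(B)$. Given $Q$, put $e_{2i-1}=u_i$, $e_{2i}=v_i$ and
\[\xi=2\zeta+L(e_1+\cdots+e_{2r})+\sum_{l=1}^{2r}\bigl(L(y_l+e_l)-L(y_l)\bigr).\]
Then $w_1(\xi)=0$. Since $e_l^4=0$, we have
\begin{equation}\label{xi}
w(\xi)^4=w(\zeta)^8,\qquad s_{8j+1}(\xi)=\sum_{l}e_ly_l^{8j}\quad(j\ge1).
\end{equation}
In particular $w_{2i}(\xi)^4=w_i(\zeta)^8$ for all $i$.

For $1\le l\le 2r$ let
\[C_l(T)=\prod_{y\in H^1(B),\ y\ne y_l}(T+y)=\sum_{j\ge1}c_{lj}T^j.\]
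There is no constant term because $y=0$ occurs in the product. We have $C_l(y_{l'})=0$ for $l'\ne l$. Also $C_l(y_l)=g$, where $g$ is the
product of the $2^N-1$ non-zero elements of $H^1(B)$.

By Lemma \ref{conductor}, $\delta c_{lj}$ is a homogeneous polynomial in the $w_i(\zeta)$. Substitute $w_{2i}^4$ for $w_i(\zeta)$ in this
polynomial, and call the result $p_{lj}$. Then $p_{lj}$ belongs to $\cR$, does not depend on $Q$, and satisfies
$p_{lj}(\xi)=(\delta c_{lj})^8$. Put $p_l=\sum_{j\ge1}p_{lj}s_{8j+1}\in\cR$. By \eqref{xi},
\[p_l(\xi)=\delta^8\sum_{l'}e_{l'}C_l(y_{l'})^8=(\delta g)^8e_l.\]
We take $a_i=p_{2i-1}$, $b_i=p_{2i}$ and $h=(\delta g)^8$. Then $d=8(\deg\delta+2^N-1)+1\le D_N-7$.
\end{proof}

From now on $d$, $h$, $a_i$ and $b_i$ are as in this proposition.

\subsection{Realization by manifolds}
Call a virtual bundle $\theta$ {\em negligible} if $w(\theta)^2=1$ and $s_{8j+1}(\theta)=0$ for all $j\ge1$. Negligible bundles form a
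group. If $\theta$ is negligible, then $p(\eta+\theta)=p(\eta)$ for all $p\in\cR$ and all $\eta$. A line bundle $L(\omega)$ with $\omega^2=0$
is negligible.

\begin{lemma}\label{realization}
Let $Y$ be a connected CW complex with finite skeleta, let $\eta$ be a virtual bundle over $Y$, and let $z\in H_s(Y)$. There are a closed
$s$-manifold $S$ and a map $\psi:S\to Y$ such that $\psi_*[S]=z$ and $\psi^*\eta-TS$ is negligible.
\end{lemma}
\begin{proof}
Let $Z=\Omega^2\mathbb S^3$ and let $\gamma:Z\to BO$ be the double loop map which extends the essential map $\mathbb S^1\to BO$.
Mahowald's theorem \cite{mahowald} states that the Thom class $Z^\gamma\to H\F$ is an equivalence of spectra. We may assume that $\eta$ has
virtual rank $0$. Then
\[\pi_s(Y^{-\eta}\wedge Z^\gamma)\cong H_s(Y^{-\eta})\cong H_s(Y).\]
By the Pontrjagin-Thom construction, an element on the left is represented by a closed $s$-manifold $S$ and a map
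$(\psi,\chi):S\to Y\times Z$ such that $\psi^*\eta-TS$ is stably isomorphic to $\chi^*\gamma$. Its image on the right is $\psi_*[S]$.

It remains to see that $\gamma$ is negligible. The Pontrjagin ring $H_*(Z)$ is a polynomial algebra with one generator in each degree
$2^a-1$, $a\ge1$ \cite{ka}. So non-zero primitive classes in $H^*(Z)$ occur only in these degrees. As $\gamma$ is an $H$-map,
$s_{8j+1}(\gamma)$ is primitive. It therefore vanishes for $j\ge1$. If $w(\gamma)^2\ne1$, its lowest non-zero term of positive degree would
be a primitive class of even degree, which is impossible.
\end{proof}

\begin{proposition}\label{manifold}
Let $\lambda_1,\ldots,\lambda_r\in k\setminus\F$ and let $n\ge rD_N+4$. Write
\[n=r(d+2)+2m+1+\epsilon,\qquad\epsilon\in\{0,1\},\]
so that $m\ge(n-rD_N)/2\ge2$. There are a closed simply connected $n$-manifold $M$, a closed submanifold $S\subset M$, and classes
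$t,\omega\in H^1(S)$, $x_1,\ldots,x_r\in H^1(S;k)$ such that:\\
(i) the map $M\to BSO$ which classifies the stable tangent bundle is $m$-connected;\\
(ii) the normal bundle of $S$ is $E=mL(t)\oplus L(\omega)\oplus\mathbb R^\epsilon$, and $\omega^2=0$;\\
(iii) $\bigl(a_i(M)+\lambda_ib_i(M)\bigr)x_i=0$ in $H^*(S;k)$ for $1\le i\le r$;\\
(iv) $\langle b_1(M)\cdots b_r(M)\,x_1^2\cdots x_r^2\,t^m,[S]\rangle\ne0$.
\end{proposition}
\begin{proof}
Let $(Q_i,u_i,v_i,x_i)$ be given by Lemma \ref{block} for $\lambda_i$, and put $Q=Q_1\times\cdots\times Q_r$. As $Q_i$ has dimension $3$,
we have $u_i^4=v_i^4=0$. Let $\xi$ be the virtual bundle of Proposition \ref{classes}. Put $Y=Q\times B\times\mathbb RP^\infty$, and let $t$
generate the cohomology of the last factor. On $Y$ we have
\[\bigl(a_i(\xi)+\lambda_ib_i(\xi)\bigr)x_i=h(u_i+\lambda_iv_i)x_i=0.\]
By the K\"unneth theorem, the class
\[b_1(\xi)\cdots b_r(\xi)\,x_1^2\cdots x_r^2\,t^m=(v_1x_1^2)\cdots(v_rx_r^2)\,h^r\,t^m\]
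is non-zero. Its degree is $s=r(d+2)+m$. Choose $z\in H_s(Y)$ on which it does not vanish.

Apply Lemma \ref{realization} to $z$ and $\eta=\xi-mL(t)$. We use the same symbols for classes and bundles on $Y$ and for their pull-backs to
$S$. The virtual bundle $\theta=\eta-TS$ is negligible. Put $\omega=w_1(\theta)$, so that $\omega^2=0$, and define $E$ as in (ii). Stably,
\[TS\oplus E=\xi+\bigl(L(\omega)-\theta\bigr).\]
Hence $TS\oplus E$ is orientable, and $p(TS\oplus E)=p(\xi)$ for all $p\in\cR$. The sphere bundle $M_0$ of $E\oplus\mathbb R$ is therefore a
closed orientable manifold, of dimension $s+m+1+\epsilon=n$. It contains $S$ as a section with normal bundle $E$. So (ii), (iii) and (iv) hold for
$M_0$.

Since $2m<n$, finitely many surgeries on spheres of dimension at most $m-1$ turn $M_0$ into a manifold $M$ satisfying (i)
\cite[Theorem 1.2]{wall}. The codimension of $S$ exceeds $m$, so by general position each surgery can be done away from $S$. Properties
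(ii), (iii) and (iv) depend only on a neighbourhood of $S$, and so they persist. As $m\ge2$, $M$ is connected and simply connected.
\end{proof}

\section{Non-existence of immersions}\label{nonimmersion}

\subsection{The normal bundle}
Property (i) of Proposition \ref{manifold} serves to control the normal bundle of a hypothetical immersion. The divisibility used in the
following proof has been applied in a similar way to bundles over Grassmannians; see \cite{stavrov}.

\begin{lemma}\label{normal}
Let $U$ have the homotopy type of a finite complex and admit an $m$-connected map to $BSO$. Let $\nu$ be a virtual bundle over $U$ with
$w_j(\nu)=0$ for all $j>m/2$. Then $w(\nu)=1$.
\end{lemma}
\begin{proof}
Suppose that $w_e(\nu)$ is the last non-zero class, where $0<e\le m/2$. By Wu's formula, $\Sq^iw_e(\nu)=w_i(\nu)w_e(\nu)$ for $i\le e$.
The map $H^j(BSO)\to H^j(U)$ is bijective for $j<m$ and injective for $j=m$. So $w_e(\nu)$ comes from a non-zero $p\in H^e(BSO)$ which
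divides all its Steenrod squares.

Let $l>e$ be odd and let $V$ be the group of diagonal matrices in $SO(l)$. Restriction to
\[H^*(BV)=\F[t_1,\ldots,t_l]/(t_1+\cdots+t_l)\]
is injective in degree $e$. So the image $\bar p$ of $p$ is non-zero. It is invariant under permutations of the $t_i$, and generates an ideal
stable under the Steenrod squares. By a theorem of Serre \cite[\S2]{serre}, the zero set of a homogeneous ideal with this property is a union
of linear subspaces defined over $\F$. Therefore $\bar p$ is a product of $e$ non-zero linear forms.

Each non-zero linear form equals $\sum_{i\in I}t_i$ for a unique $I$ with $0<|I|<l/2$. Its orbit under permutations has
$\binom l{|I|}\ge l$ elements. By unique factorization $e\ge l$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}
We first prove a form of Theorem \ref{sw} with explicit bounds.

\begin{theorem}\label{explicit}
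Let $N\ge9$, $5\le r<2^{N-1}$ and $n\ge rD_N+4$. Let $W$ be a compact manifold of dimension at most $n+r-5$. There is a closed simply
connected $n$-manifold $M$ such that each continuous map $\phi:M_*\to W$ has $w_j(\nu_\phi)\ne0$ for some $j>(n-rD_N)/4$.
\end{theorem}
\begin{proof}
Replacing $W$ by its double, if it has boundary, and multiplying by a torus do not change $w(\nu_\phi)$. So we may assume that $W$ is closed, of
dimension $n+c$ with $c=r-5$.

Apply Theorem \ref{vanishing} to the classes $a_i(W),b_i(W)\in H^d(W)$. This gives $\lambda_1,\ldots,\lambda_r\notin\F$. Put
\[f_i=a_i(W)+\lambda_ib_i(W),\qquad\rho=b_1(W)\cdots b_r(W).\]
Let $M$, $S$, $m$ and $\epsilon$ be given by Proposition \ref{manifold} for these $\lambda_i$. We may take the puncture outside $S$. The map
$M_*\to BSO$ is still $m$-connected.

Suppose that $\phi:M_*\to W$ has $w_j(\nu_\phi)=0$ for all $j>(n-rD_N)/4$. Then $w_j(\nu_\phi)=0$ for $j>m/2$, and so $w(\nu_\phi)=1$ by Lemma
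\ref{normal}. Hence $\phi^*p(W)=p(M_*)$ for every $p\in H^*(BO)$.

Let $\iota=\phi|_S$ and $x=x_1\cdots x_r$. By Proposition \ref{manifold}(iii), $(\iota^*f_i)x_i=0$. Example \ref{product} and Lemma
\ref{gysin} show that both $\iota_!(x)$ and $\iota_!(\omega x)$ belong to $\cA(f_1,\ldots,f_r)$. For a homogeneous $y\in H^*(S;k)$ put
\[I(y)=\bigl\langle\rho\,\St(\iota_!y),[W]\bigr\rangle\in k[\tau],\]
the pairing being applied to each coefficient. By the choice of the $\lambda_i$,
\begin{equation}\label{divisible}
\tau^r\ \text{ divides }\ I(x)\ \text{ and }\ I(\omega x).
\end{equation}

We now compute these two polynomials on $S$. The virtual bundle $\nu_\iota=E+\nu_\phi|_S$ has rank $m+1+\epsilon+c$ and total
Stiefel-Whitney class $(1+t)^m(1+\omega)$. The Riemann-Roch formula $\Sq(\iota_!y)=\iota_!\bigl(w(\nu_\iota)\Sq\,y\bigr)$ of Atiyah and
Hirzebruch \cite{ah} gives
\[I(y)=\tau^{c+\epsilon}\bigl\langle(\tau+\omega)(\tau+t)^m\,\iota^*(\rho)\,\St(y),[S]\bigr\rangle.\]
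The element $\Pi=(\tau+t)^m\iota^*(\rho)\St(x)$ is homogeneous of degree $m+rd+2r=\dim S$. Therefore
\[\langle\Pi,[S]\rangle=\kappa,\qquad\langle\omega\Pi,[S]\rangle=\kappa'\tau\]
for some $\kappa,\kappa'\in k$. Here $\kappa=\langle t^m\iota^*(\rho)x^2,[S]\rangle$, which is non-zero by Proposition \ref{manifold}(iv).
Since $\omega^2=0$, we have $\St(\omega)=\omega\tau$ and $(\tau+\omega)\St(\omega)=\omega\tau^2$. It follows that
\[I(x)=(\kappa+\kappa')\,\tau^{c+\epsilon+1},\qquad I(\omega x)=\kappa'\,\tau^{c+\epsilon+3}.\]
Both exponents are at most $c+4<r$. So \eqref{divisible} forces $\kappa+\kappa'=0$ and $\kappa'=0$, contrary to $\kappa\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sw}]
Put $r=\lfloor\sigma\sqrt n\rfloor+5$ and let $N$ be the least integer with $r<2^{N-1}$. Then $2^N\le4r$, and $N\ge9$ when $n$ is large.
We have
\[rD_N\le32r^2+O(r\log^3r)=(32\sigma^2+o(1))\,n.\]
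So $(n-rD_N)/4\ge(1/4-8\sigma^2-o(1))\,n$. For large $n$ this exceeds both $\mu n$ and $1$. Now apply Theorem \ref{explicit}.
\end{proof}

\begin{proof}[Proofs of Corollary \ref{cor} and Theorem \ref{main}]
Let $W$ and $M$ be as in Theorem \ref{sw}. Suppose that $M_*$ immerses in $W\times\mathbb R^l$, and let $\phi$ be the first component of the
immersion. Then $\nu_\phi$ is stably isomorphic to the normal bundle, which has rank $\dim W+l-n$. Hence $\dim W+l-n>\mu n$. This proves
Corollary \ref{cor}(i), and the case $\dim W=n$, $l=0$ proves (ii). For Theorem \ref{main} take $l=0$, $\sigma=1/6$ and $\mu=1/40$. Then
$8\sigma^2+\mu=2/9+1/40<1/4$, and $\sqrt n/6\le\mu n$ for large $n$.
\end{proof}

\begin{remark}\label{final}
(i) Taking $N=9$ and $r=6$ in Theorem \ref{explicit}, we have $D_9=13216$, and so $i_n\ge2$ for all $n\ge79300$. We have not tried to
make this threshold small.

(ii) Compactness of $W$ cannot be dropped. There are only countably many closed connected $n$-manifolds $M_j$, and all of them embed in the
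infinite connected sum of the $M_j\times\mathbb S^1$. By Theorem \ref{main}, when $n$ is large no $(n+1)$-manifold with this property can cover a
compact manifold.

(iii) Theorem \ref{sw} gives $\liminf i_n/\sqrt n\ge1/\sqrt{32}$. We do not know whether $\sqrt n$ is the true order of growth of $i_n$.
\end{remark}

\end{document}
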